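\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\dMS}{\dot{\mathrm{SS}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Legendrian isotopy classes of infinite Hofer diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every closed Legendrian submanifold of a Darboux ball in the cosphere bundle of the torus $T^{n+1}$, $n\geq1$, has an isotopy class of infinite diameter in the Shelukhin--Chekanov--Hofer metric. The Legendrian is arbitrary and may be loose. It follows that the size of loose charts, which controls Nakamura's quantitative h-principle, is unbounded on a single isotopy class in a closed contact manifold. It also follows that non-orderable Legendrian isotopy classes can have infinite diameter, which settles the Legendrian analogue of a question of Hedicke and Shelukhin.
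\end{abstract}

\section{Introduction}

A loose Legendrian submanifold can be moved to any position that topology permits \cite{mur12}. This paper asks how much energy such a motion may need inside a fixed closed contact manifold. We show that in general there is no bound, and that in the cosphere bundle of a torus this is so for every local Legendrian knot type.

Let $(M^{2n+1},\alpha)$ be a closed manifold with a contact form. A contact isotopy $\psi_r$, $r\in[0,1]$, has a Hamiltonian $H_r$ given by $H_r\circ\psi_r=\alpha(\partial_r\psi_r)$, and its \emph{energy} is $\int_0^1\max_M|H_r|\,dr$ \cite{she17}. For isotopic closed Legendrians $\Lambda_0$ and $\Lambda_1$, let $d(\Lambda_0,\Lambda_1)$ be the infimum of the energies of contact isotopies taking $\Lambda_0$ to $\Lambda_1$. This is the Shelukhin--Chekanov--Hofer metric of Rosen and Zhang \cite{rz20}, which is non-degenerate by work of Dimitroglou Rizell and Sullivan \cite{drs21}. A change of $\alpha$ changes $d$ by a bounded factor. Whether an isotopy class has finite diameter is therefore a property of the class and the contact structure alone.

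Nakamura attached a \emph{size} to each loose chart \cite[Remark 1.13]{nak21} and proved the following upper bound.

\begin{thm}[{\cite[Corollary 1.14]{nak21}}]\label{thm:nak}
Let $\Lambda_0$ and $\Lambda_1$ be formally isotopic closed connected Legendrians of dimension $n\geq2$ with loose charts of sizes $\eps_0$ and $\eps_1$. Then $d(\Lambda_0,\Lambda_1)\leq(\eps_0+\eps_1)/2$.
\end{thm}

This leaves open whether $d$ is bounded on the whole class, and the known results suggest that it might be. The orbit of a loose Legendrian under the Reeb flow is bounded \cite{nak21,hs24}. All classes are bounded if $M$ has an open book with subcritical pages \cite{hs24}. Del Pino and Nakamura \cite{dpn26} recently bounded $d$ uniformly on the Legendrians which avoid a given overtwisted disk.

In the other direction, a class without positive loops has infinite diameter \cite{hed24}, see also \cite{aa23}. This criterion does not apply to loose Legendrians, since they lie on contractible positive loops \cite{liu20}. A class containing such a loop is called \emph{non-orderable}. Hedicke and Shelukhin \cite[Section 1]{hs24} asked, for the universal cover of the contactomorphism group, whether non-orderability is compatible with an unbounded Hofer norm. We know of no earlier example of a non-orderable Legendrian class of infinite diameter in a closed contact manifold. In $\R^{2n+1}$ one gets examples by scaling a Legendrian up and applying the energy-capacity inequality of \cite{drs20}, but a closed manifold has no such scaling.

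Our main result is the following. We write $S^*N$ for the cosphere bundle of $N$ with its standard contact structure.

\begin{thm}\label{thm:main}
Let $n\geq1$, and let $\Lambda_0\subseteq S^*T^{n+1}$ be a non-empty closed Legendrian submanifold contained in a Darboux ball. Then the Legendrian isotopy class of $\Lambda_0$ has infinite diameter with respect to $d$.
\end{thm}

\begin{rmk}
Nothing is assumed about the topology of $\Lambda_0$, its Maslov class, or its Floer theory. The conclusion passes to parametrized Legendrians and to the universal cover of the class, where distances are at least as large.
\end{rmk}

The proof has three ingredients. We use coordinates $(x,y,z)\in\R\times\R^{n-1}\times\R$ on the universal cover of the torus, chosen so that the hyperplane $\{x=0\}$ contains no non-zero lattice vector.

(1) A sufficiently thin neighbourhood of an arbitrarily large disk in this hyperplane embeds in the torus. A front can therefore be stretched by any factor $K$ in the directions $y$ and $z$, at the price of a strong compression in the direction $x$.

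(2) After a small corrugation $z\mapsto z+h(x)$, \emph{every} Legendrian becomes part of the microsupport of a sheaf whose remaining microsupport is invariant under translation in $x$ (Proposition \ref{prop:sheaf}). This remaining part can be shifted by a definite amount in $z$ while the Legendrian stays fixed. It does not notice the compression, so stretching multiplies its room for motion by $K$.

(3) A contact isotopy whose energy is small compared to this room can be made to act on the sheaf so that it moves the Legendrian and leaves the remaining part in place (Proposition \ref{prop:freeze}).

The barcode of the sheaf with respect to $z$ then has two endpoints which come from the Legendrian and whose distance is of order $K$. Both survive an isotopy of energy much less than $K$, so such an isotopy cannot shrink the Legendrian back.

Passing to a cover in order to bound Hofer's metric from below goes back to Lalonde and McDuff \cite{lm95}. Ingredient (3) is a form of Chekanov's restriction to a window of actions \cite{che98}, which was developed for Legendrians in \cite{drs20,drs21} and for sheaves in \cite{ai23,li21}. Ingredient (2) is the main new construction. It starts from Guillermou's doubling \cite{gui23}, and its basic move is modelled on the switch in a normal ruling \cite{cp05}.

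\begin{cor}\label{cor:size}
Let $n\geq2$, and let $\Lambda_0\subseteq S^*T^{n+1}$ be a closed connected loose Legendrian contained in a Darboux ball. For every $S>0$, some Legendrian isotopic to $\Lambda_0$ has no loose chart of size at most $S$.
\end{cor}

So the bound in Theorem \ref{thm:nak} cannot be replaced by a constant, even for a fixed closed manifold and a fixed class. In the uniform bound of \cite{dpn26}, the overtwisted disk cannot be replaced by looseness.

\begin{cor}\label{cor:loops}
The isotopy class of every Legendrian as in Theorem \ref{thm:main} is non-orderable and has infinite diameter.
\end{cor}

If the Legendrian already carries a sheaf, the torus can be replaced by a much more general manifold.

\begin{thm}\label{thm:general}
Let $N$ be a closed connected manifold of dimension $n+1\geq2$ with infinite fundamental group. Let $\Lambda\subseteq J^1\R^n\subseteq S^*\R^{n+1}$ be a closed connected Legendrian which is the microsupport at infinity of a compactly supported sheaf, for example the standard unknot. Regard $\Lambda$ as a Legendrian in $S^*N$ by means of a chart $\R^{n+1}\to N$. Then its isotopy class has infinite diameter.
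\end{thm}

\begin{rmk}
We do not answer the original question of \cite{hs24}, since the manifolds $S^*N$ are themselves orderable. We also do not know whether Theorem \ref{thm:main} holds for all Legendrians in $S^*T^{n+1}$, or for all $N$ with infinite fundamental group.
\end{rmk}

\section{Sheaves and the energy of a contact isotopy}\label{sec:energy}

Let $\kk=\Z/2$. A \emph{sheaf} is an object of the unbounded derived category of sheaves of $\kk$-vector spaces, and all functors are derived. We use the microlocal theory of \cite{ks90}, which extends to unbounded complexes \cite{rs18}. We write $\MS(F)$ for the microsupport of $F$ and $\dMS(F)$ for its part outside the zero section. The convention is that $\MS(\kk_{\{\varphi\geq0\}})$ contains $d\varphi$ along a regular level $\{\varphi=0\}$. Subsets of $S^*X$ are identified with conic subsets of $T^*X\setminus0$.

We will use the standard estimates for the microsupport of a cone, of a proper direct image, and of a non-characteristic restriction \cite[Propositions 5.1.3, 5.4.4, 5.4.13]{ks90}. We also use that $\MS(F\otimes G)\subseteq\MS(F)+\MS(G)$ if $\dMS(F)\cap-\dMS(G)=\emptyset$ \cite[Proposition 5.4.14]{ks90}.

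Let $F$ be a compactly supported sheaf on $\R$, and put $V(c)=\Gamma((-\infty,c];F)$. We call $c$ a \emph{critical value} of $F$ if $(c,dc)\in\MS(F)$, and say that $F$ \emph{jumps} at $c$ if $\Gamma_{[c,\infty)}(F)_c\neq0$. By the microlocal Morse lemma \cite[Corollary 5.4.19]{ks90}, the restriction $V(b)\to V(a)$ is an isomorphism if $[a,b]$ contains no critical value. If $c\in(a,b)$ is the only critical value in $[a,b]$, then the fibre of this map is $\Gamma_{[c,\infty)}(F)_c$.

A contact isotopy $\psi_r$ of $S^*X$ is the flow of a Hamiltonian $H_r$ on $T^*X\setminus0$ which is homogeneous of degree one. For the contact form defined by a Riemannian metric, its energy is $\int_0^1\max(|H_r|/|\xi|)\,dr$. The parameter $r$ ranges over an open interval $I\supseteq[0,1]$, and $\rho$ is the dual coordinate. For a sheaf $G^\bullet$ on $X\times I$, we write $G^r$ for its restriction to $X\times\{r\}$.

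\begin{thm}[\cite{gks12}]\label{thm:gks}
For every sheaf $G$ on $X$ and every contact isotopy $\psi_r$ of $S^*X$, there is a sheaf $G^\bullet$ on $X\times I$ with $G^0=G$, $\dMS(G^r)=\psi_r(\dMS(G))$, and
\[
\dMS(G^\bullet)=\{(\psi_r(\theta);\,r,-H_r(\psi_r(\theta))) : \theta\in\dMS(G),\ r\in I\}.
\]
\end{thm}

If $G$ has compact support, then the support of $G^\bullet$ is proper over $I$, because $G^\bullet$ is locally constant away from the trace of $\dMS(G)$.

We write points of $J^1\R^n$ as $(x,y,z,p,q)$, with contact form $dz-p\,dx-q\,dy$. We embed $J^1\R^n$ in $S^*\R^{n+1}$ by sending this point to the covector $dz-p\,dx-q\,dy$ at $(x,y,z)$. The components of a covector on $\R^{n+1}$ are denoted by $\xi=(\xi_x,\xi_y,\zeta)$. Let $\Lambda+t$ be the translate of $\Lambda$ by $t$ in the direction $z$.

\begin{thm}[\cite{gui23,ns20}]\label{thm:double}
Let $\Lambda\subseteq J^1\R^n$ be a closed Legendrian. For every sufficiently small $\eps>0$, there is a compactly supported sheaf $F$ on $\R^{n+1}$ with $\dMS(F)=(\Lambda+\eps)\cup(\Lambda-\eps)$.
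\end{thm}

This is the doubling construction, applied to a nowhere vanishing global object of the Kashiwara--Schapira stack of $\Lambda$. Over $\Z/2$, this stack is the stack of local systems twisted by the Maslov class \cite{gui23,jin20}. It therefore always has a global object with microstalk $\bigoplus_{j\in\Z}\kk[j]$. This is the only reason why we allow unbounded complexes. By Theorem \ref{thm:gks} the statement is invariant under small perturbations of $\Lambda$, so no genericity is needed.

Let $X$ be a Riemannian manifold. We call a sheaf $G^\bullet$ on $X\times I$ an \emph{$E$-deformation} if its support is proper over $I$ and
\[
\MS(G^\bullet)\subseteq\{|\rho|\leq e(r)|\xi|\}
\]
for a smooth function $e>0$ with $\int_0^1e<E$. Theorem \ref{thm:gks} turns a compactly supported sheaf and an isotopy of energy less than $E$ into an $E$-deformation. The next lemma is the usual stability of barcodes, compare \cite{ai23,li21}.

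\begin{lem}\label{lem:interleave}
Let $G^\bullet$ be an $E$-deformation, and let $u:X\to\R$ be smooth with $|du|\leq m$, where $m>0$. Put $\beta=mE$ and $V_i(c)=\Gamma(\{u\leq c\};G^i)$.

\textup{(i)} There are maps $V_0(c+\beta)\to V_1(c)$ and $V_1(c+\beta)\to V_0(c)$ whose compositions $V_i(c+2\beta)\to V_i(c)$ are the restriction maps.

\textup{(ii)} If $u_*G^0$ jumps at $c$ and has no other critical value in $[c-3\beta,c+3\beta]$, then $u_*G^1$ has a critical value in this interval.
\end{lem}

\begin{proof}
Let $F$ be the direct image of $G^\bullet$ on $\R_v\times I$ under $u\times\mathrm{id}$. Its microsupport lies in $\{|\rho|\leq me(r)|\mu|\}$, where $\mu$ is dual to $v$. Choose a smooth function $b$ on $I$ with $b(0)=0$, $b(1)=\beta$, and $b'>me$. Consider the closed sets
\[
Y_0(c)=\{v\leq c-b(r)\},\qquad Y_1(c)=\{v\leq c-\beta+b(r)\}.
\]
Their boundaries are non-characteristic for $F$. The inward conormal of $Y_0(c)$ is $-dv-b'dr$. Hence the direct image of $F\otimes\kk_{Y_0(c)}$ on $I$ has microsupport in $\{\rho\leq0\}$. By the microlocal Morse lemma, its sections over $[0,1]$ restrict isomorphically to its stalk at $0$. Thus, cutting the sets $Y_i(c)$ down to $r\in[0,1]$, restriction gives $\Gamma(Y_0(c);F)\cong V_0(c)$. In the same way, $\Gamma(Y_1(c);F)\cong V_1(c)$. Over $[0,1]$ we have $Y_1(c)\subseteq Y_0(c+\beta)$ and $Y_0(c)\subseteq Y_1(c+\beta)$, which proves (i).

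For (ii), suppose that $u_*G^1$ has no such critical value, and consider
\[
V_0(c+3\beta)\to V_1(c+2\beta)\to V_0(c+\beta)\to V_1(c)\to V_0(c-\beta)\to V_1(c-2\beta)\to V_0(c-3\beta).
\]
Among the first three maps, both compositions of consecutive maps are isomorphisms, so all three maps are. The same holds for the last three. Then $V_0(c+\beta)\to V_0(c-\beta)$ is an isomorphism, which contradicts the jump.
\end{proof}

We now show how to move one part of a microsupport without moving the rest. Here $s$ is an auxiliary parameter with dual coordinate $\sigma$.

\begin{prop}\label{prop:freeze}
Let $\psi_r$ be a contact isotopy of $S^*X$ of energy less than $E$ whose Hamiltonian vanishes outside a compact set $C\subseteq X$. Let $\cG$ be a sheaf on $X\times(-s_0,s_0)$, with support proper over $(-s_0,s_0)$, such that
\[
\dMS(\cG)\subseteq(\Lambda\times\{\sigma=0\})\cup\cN
\]
for some $\Lambda\subseteq S^*X$. Assume that $b>0$, that $\xi\neq0$ on $\cN$, and that every point of $\cN$ either satisfies $|\sigma|\geq b|\xi|$ or lies over $X\setminus C$.

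If $2E\leq bs_0$, then there is an $E$-deformation $G^\bullet$ with $G^0=\cG|_{s=0}$ and $\dMS(G^1)\subseteq\psi_1(\Lambda)\cup\cN_0$, where $\cN_0$ is the projection of $\cN\cap\{s=0\}$ to $T^*X$.
\end{prop}

\begin{proof}
Choose a smooth $e>0$ with $|H_r|\leq e(r)|\xi|$ and $\int_0^1e<E$. Choose $s_1<s_0$ with $\frac2b\int_0^1e<s_1$. After shrinking $I$, we may assume that $\frac2b\int_Ie<s_1$. Replace $\cG$ by $\cG\otimes\kk_{\{|s|\leq s_1\}}$, extended by zero to $X\times\R$. This sheaf has compact support, and its microsupport is unchanged over $\{|s|<s_1\}$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $0$, supported in $(-1,1)$, and such that $|\chi'|\leq2$. The function
\[
\widehat H_r=\chi\Big(\frac{\sigma}{b|\xi|}\Big)H_r
\]
extends by zero across $\{\xi=0\}$ to a smooth homogeneous Hamiltonian on $T^*(X\times\R)\setminus0$. Its flow is complete, since it is independent of $s$ and vanishes outside $C\times\R$. The flow agrees with $\psi_r\times\mathrm{id}$ on $\{\sigma=0\}$, and it fixes every point of $\cN$. Moreover,
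\[
|\dot s|=|\partial_\sigma\widehat H_r|\leq2e(r)/b .
\]
So a trajectory which reaches $\{s=0\}$ starts in $\{|s|<s_1\}$.

Apply Theorem \ref{thm:gks} to $\widehat H_r$ and $\cG$. Over $\{s=0\}$, the non-zero microsupport of the resulting sheaf at time $r$ lies in $(\psi_r(\Lambda)\times\{\sigma=0\})\cup\cN$. It satisfies $\xi\neq0$ and $|\rho|=|\widehat H_r|\leq e(r)|\xi|$. The restriction to $\{s=0\}$ is therefore non-characteristic, and it is the required deformation.
\end{proof}

\section{Corrugated Legendrians}\label{sec:corrugate}

Put $f(x,y)=-x^2-|y|^2$. We say that a closed Legendrian $\Lambda\subseteq J^1\R^n$ \emph{has a cap} if $\Lambda\cap\{z\geq-1\}$ is the graph of the $1$-jet of $f$ over the closed unit ball.

\begin{lem}\label{lem:cap}
Every non-empty closed Legendrian in $J^1\R^n$ is isotopic to one with a cap.
\end{lem}

\begin{proof}
After a small perturbation, the image of the projection to $\R^n$ has non-empty interior. Over a small ball of regular values in this image, the Legendrian is a finite union of $1$-jet graphs. No two of the functions agree on an open set, so over a smaller ball one of them is strictly larger than the others. Raising this function in the interior of the ball is a Legendrian isotopy. We raise it so that the part of the front above some height is a round paraboloid. A translation and positive rescalings of $(x,y)$ and of $z$ complete the proof.
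\end{proof}

For a smooth function $h:\R\to\R$, the \emph{corrugation} of $\Lambda$ by $h$ is
\[
\Lambda^h=\{(x,y,z+h(x),p+h'(x),q):(x,y,z,p,q)\in\Lambda\}.
\]
It is Legendrian isotopic to $\Lambda$.

\begin{prop}\label{prop:sheaf}
Let $\Lambda\subseteq J^1\R^n$ be a closed Legendrian with a cap, and let $\kappa>2$ be larger than $|p|$ and $|q|$ on $\Lambda$. There are a function $h$, numbers $s_0,\nu>0$ and $c_1,c_2\in\R$, and a sheaf $\cG$ on $\R^{n+1}\times(-s_0,s_0)$ with the following properties.

\textup{(i)} The coordinates $y$ and $z$ are bounded on the support of $\cG$.

\textup{(ii)} $\dMS(\cG)\subseteq(\Lambda^h\times\{\sigma=0\})\cup\cN$, where
\[
\cN\subseteq\{\zeta>0,\ \xi_x=0,\ |\xi_y|\leq\kappa\zeta,\ \sigma=-\zeta\}.
\]

\textup{(iii)} The intervals $J_i=[c_i-\nu,c_i+\nu]$ are at distance at least $\nu$ from each other. No point of $\cN$ with $s=0$ and $\xi_y=0$ has $z\in J_1\cup J_2$.

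\textup{(iv)} For all large $\ell$ and $i=1,2$, the sheaf $z_*(\cG|_{s=0}\otimes\kk_{\{|x|\leq\ell\}})$ jumps at $c_i$ and has no other critical value in $J_i$.
\end{prop}

The idea is as follows. In each slice $\{x=\mathrm{const}\}$, we pair the slice of $\Lambda^h$ with a nearby translate of a \emph{fixed} slice of $\Lambda$. The partner lies below $\Lambda^h$ near a minimum of $h$, and above it near a maximum. Between these points, the corrugation lets us exchange one partner for the next.

\begin{proof}
\emph{Step 1. The double.}
Choose $\eps\in(0,\frac12)$ as in Theorem \ref{thm:double} and less than half the length of every Reeb chord of $\Lambda$. Put
\[
\eta=\eps/14,\qquad\delta=\eta/(4\kappa),\qquad h(x)=4\eta+\eta\cos(\pi x/\delta).
\]
The links $(\Lambda+t)\cup(\Lambda-t)$, $t\in[\eta/2,\eps]$, form a Legendrian isotopy. Theorems \ref{thm:double} and \ref{thm:gks} give a sheaf $\cF$ on $\R^{n+1}\times(\eta/2,\eps)$ with bounded support and $\dMS(\cF)=S_+\cup S_-$. We rename the first coordinate of this copy of $\R^{n+1}$ to $a$. Then $S_\pm$ consists of the covectors
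\begin{equation}\label{eq:movie}
\zeta(dz-p\,da-q\,dy\mp dt)\quad\text{at}\quad(a,y,z_0\pm t,t),\qquad(a,y,z_0,p,q)\in\Lambda,\ \zeta>0.
\end{equation}

\emph{Step 2. Points in the $(a,t)$-plane.}
For $P=(a_P,t_P)$ and $P'=(a_{P'},t_{P'})$, write $P\preceq P'$ if $t_{P'}-t_P\geq\kappa|a_{P'}-a_P|$. For $x\in\R$, $|s|<\eta/4$, and $j\in\Z$, consider the points
\[
W=(x,h(x)),\qquad A_j=\big(j\delta,\ 4\eta+(-1)^j2\eta+s\big),\qquad C_j=\big((j+\tfrac12)\delta,\ 4\eta+s\big).
\]
We call $A_j$ and $C_j$ the \emph{stationary} points, since they do not depend on $x$. Put
\[
I_j=\big((j-\tfrac14)\delta,\ (j+\tfrac54)\delta\big),\qquad O_j=I_{j-1}\cap I_j=\{|x-j\delta|<\delta/4\}.
\]
No three of the intervals $I_j$ meet. Let $A_j^-$ and $A_j^+$ be the lower and the upper one of $A_j$ and $A_{j+1}$. Since $\eta=4\kappa\delta$, we have
\begin{equation}\label{eq:order}
A_j^-\preceq W\preceq A_j^+\quad\text{for }x\in I_j,\qquad A_j^-\preceq C_j\preceq A_j^+.
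\end{equation}
Indeed, the heights in each relation differ by at least $3\eta/4=3\kappa\delta$, and the first coordinates differ by at most $5\delta/4$. For $i\in\{j,j+1\}$ and $x\in O_i$, we also have
\begin{equation}\label{eq:ends}
W\preceq C_j\quad\text{if $i$ is odd},\qquad C_j\preceq W\quad\text{if $i$ is even}.
\end{equation}
Here the heights differ by at least $(2^{-1/2}-\frac14)\eta>\kappa\delta$, and the first coordinates differ by at most $3\delta/4$.

Let $P$ be one of these points, and let $o\in\R$ be a \emph{centre} with $|a_P-o|\leq5\delta/4$. Define
\[
\varphi_P(a)=\max\big(t_P+\kappa|a-a_P|,\ \eta+2\kappa|a-o|\big),\qquad\cE_P=\kk_{\{t\geq\varphi_P(a)\}}.
\]
We have $7\eta/4\leq t_P\leq25\eta/4$, and this gives the following two facts.

(a) At $a=a_P$, the second term in the maximum is at most $13\eta/8<t_P$. Hence $\varphi_P$ has its vertex at $P$, with slopes $-\kappa$ or $-2\kappa$ to the left and slopes $\kappa$ or $2\kappa$ to the right.

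(b) If $\kappa|a-o|\geq6\eta$, then $\varphi_P(a)=\eta+2\kappa|a-o|$, which does not depend on $P$. Otherwise $\eta\leq\varphi_P(a)\leq13\eta$.

If $P\preceq P'$ and the same centre is used, then $\varphi_P\leq\varphi_{P'}$, and there is a restriction map $\cE_P\to\cE_{P'}$. By (b), its cone is supported in $\{\kappa|a-o|\leq6\eta,\ \eta\leq t\leq13\eta\}$.

We let $P$ and $o$ depend smoothly on $(x,s)$, and regard $\cE_P$ as a sheaf in the variables $(x,s,a,t)$. Its support is the intersection of four smooth closed sets $\{t\geq\varphi_i\}$. So every non-zero covector in $\MS(\cE_P)$ is a positive multiple of a convex combination of those forms $dt-d\varphi_i$ for which $t=\varphi_i$. In particular, its $dt$-component $\tau$ is positive. By (a), if its $da$-component has absolute value less than $\kappa\tau$, then it is based at $(a,t)=P$ and has the form
\begin{equation}\label{eq:vertex}
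\tau\big(dt-dt_P+m(da-da_P)\big),\qquad|m|<\kappa.
\end{equation}

\emph{Step 3. The kernel.}
Choose a smooth non-decreasing function $o(x)$ which equals $j\delta$ on $O_j$ for every $j$. Over $x\in I_j$, use the centre $o(x)$ and \eqref{eq:order} to form the complex
\[
\cK_j=\big[\cE_{A_j^-}\longrightarrow\cE_W\oplus\cE_{C_j}\longrightarrow\cE_{A_j^+}\big]
\]
in degrees $-1,0,1$, in which all four maps are restrictions. No signs are needed over $\Z/2$.

Let $x\in O_i$ with $i\in\{j,j+1\}$. If $i$ is odd, then $A_i=A_j^-$, and \eqref{eq:ends} gives a restriction map $\cE_W\to\cE_{C_j}$. The automorphism $(u,v)\mapsto(u,v+u|_{C_j})$ of the middle term yields
\[
\cK_j\cong\big[\cE_{A_i}\to\cE_W\big]\oplus\big[\cE_{C_j}\to\cE_{A_j^+}\big].
\]
If $i$ is even, then $A_i=A_j^+$, and the automorphism $(u,v)\mapsto(u+v|_W,v)$ yields
\[
\cK_j\cong\big[\cE_W\to\cE_{A_i}\big]\oplus\big[\cE_{A_j^-}\to\cE_{C_j}\big].
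\]
In both cases we write this as $\cK_j\cong T_i\oplus R_j^i$. The first summand $T_i$ depends only on $i$. The second summand involves only stationary points and the constant centre $i\delta$. It does not depend on $x$, so we may regard it as defined for all $x\in\R$.

Over $I_j$, consider the locally finite sum
\[
\cK_j\oplus\bigoplus_{l<j}R_l^{l+1}\oplus\bigoplus_{l>j}R_l^{l}.
\]
Over $O_j$, the sums for $I_{j-1}$ and $I_j$ are both identified with
\[
T_j\oplus\bigoplus_{l<j}R_l^{l+1}\oplus\bigoplus_{l\geq j}R_l^l .
\]
They therefore glue to a complex $\cK$ of sheaves in the variables $(x,s,a,t)$. Its cohomology is supported in $\{\eta\leq t\leq13\eta\}$. Locally, its terms are finite sums of sheaves $\cE_P$, and the point $W$ occurs exactly once.

\emph{Step 4. The sheaf and its microsupport.}
Form $\cK\otimes\cF$ in the variables $(x,s,a,t,y,z)$, and let $\cG$ be its direct image under the projection which forgets $(a,t)$. The projection is proper on the support, and (i) holds.

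Non-zero covectors of $\cF$ have $\zeta>0$, and those of $\cK$ have $\zeta=0$, so the estimate for tensor products applies. A covector in $\MS(\cG)$ thus comes from a covector of $\cF$ and a covector of some $\cE_P$ whose $da$- and $dt$-components cancel. If the covector of $\cF$ is zero, then $\tau=0$, and the covector of $\cE_P$ is zero as well. The covector of $\cF$ cannot lie in $S_-$, because $\tau\geq0$. If it lies in $S_+$, then by \eqref{eq:movie} the covector of $\cE_P$ has $dt$-component $\zeta$ and $da$-component $\zeta p$. As $|p|<\kappa$, it is of the form \eqref{eq:vertex} with $\tau=\zeta$ and $m=p$. The sum of the two covectors is
\begin{equation}\label{eq:output}
\zeta(dz-q\,dy-dt_P-p\,da_P),\quad\text{with }z=z_0+t_P\text{ and }(a_P,y,z_0,p,q)\in\Lambda.
\end{equation}
For $P=W$, we have $dt_P+p\,da_P=(h'+p)\,dx$, and \eqref{eq:output} lies in $\Lambda^h\times\{\sigma=0\}$. For stationary $P$, we have $dt_P+p\,da_P=ds$. Let $\cN$ be the set of covectors \eqref{eq:output} with $P$ stationary. This proves (ii).

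\emph{Step 5. The two jumps.}
Since $t_P<1$, a covector \eqref{eq:output} with $z>0$ comes from a point of the cap. If also $q=0$, then $y=0$ and $z_0=-a_P^2$. Hence the positive values of $z$ on $\cN\cap\{\xi_y=0\}$, for fixed $s$, lie in the finite set
\[
\Sigma_s=\{t_P-a_P^2:P\text{ stationary},\ |a_P|\leq1\}=\Sigma_0+s.
\]
The points of $\Lambda^h\cap\{z>0\}$ with covector $dz$ correspond to critical points of the analytic function $g(x)=h(x)-x^2$ on $[-1,1]$, and there are finitely many of them.

Put $x_1=0$. We have $g(\delta)<g(2\delta)<g(0)$, so the minimum of $g$ on $[0,2\delta]$ is attained at an interior point $x_2$. The values $c_i=g(x_i)$ satisfy $0<c_2<c_1$. Both critical points are non-degenerate: $g'(x_i)=0$ gives $|\sin(\pi x_i/\delta)|\leq\delta/(\pi\kappa)<\frac12$, so that $|h''(x_i)|>2$.

Choose $s_*$ with $|s_*|<\eta/8$ and $c_1,c_2\notin\Sigma_{s_*}$. We translate the parameter so that $s_*$ becomes $0$, and put $s_0=\eta/8$. Choose $\nu$ so small that the intervals $J_i$ lie in $(0,\infty)$, are at distance at least $\nu$, miss $\Sigma_{s_*}$, and contain no critical value of $g|_{[-1,1]}$ other than $c_i$. This proves (iii).

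For (iv), let $\ell$ be larger than $|x|$ on $\Lambda$, and put
\[
\cH=\cK|_{s=0}\otimes\cF\otimes\kk_{\{|x|\leq\ell\}}.
\]
This sheaf has compact support, and the sheaf in (iv) is $z_*\cH$. The last factor only adds multiples of $dx$ over $\{|x|=\ell\}$, where $P=W$ does not contribute. By the computation in Step 4, the points with $z\in J_i$ and $dz\in\MS(\cH)$ are among the finitely many points
\[
w=(x,a,t,y,z)=(x,x,h(x),0,c_i),\qquad g'(x)=0,\quad g(x)=c_i.
\]
So $c_i$ is the only possible critical value in $J_i$. By proper base change, $\Gamma_{[c_i,\infty)}(z_*\cH)_{c_i}$ is the direct sum of the stalks $\Gamma_{\{z\geq c_i\}}(\cH)_w$. It remains to show that the stalk with $x=x_i$ is non-zero.

For stationary $P$, the covector $dz$ at $w$ is not in $\MS(\cE_P\otimes\cF)$, by the choice of $s_*$. We may therefore replace $\cH$ by $\cE_W\otimes\cF$. Near $w$, the set $\dMS(\cF)$ consists of the positive multiples of $dv$ along $\{v=0\}$, where $v=z-f(a,y)-t$. Locally $\cF$ is thus pulled back from a line by $v$ \cite[Proposition 5.4.5]{ks90}, and there is a triangle
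\[
L\otimes\kk_{\{v\geq0\}}\to\cF\to L'
\]
with constant sheaves $L\neq0$ and $L'$. The sheaf $\cE_W\otimes L'$ has $\zeta=0$ on its microsupport and contributes nothing. We are left with the constant sheaf $L$ on
\[
Z=\{t'\geq\kappa|a'|,\ v\geq0\},\qquad a'=a-x,\quad t'=t-h(x).
\]
In the coordinates $(x,y,a',t',v)$,
\[
z=g(x)-|y|^2+\big(t'+v-2xa'-a'^2\big).
\]
Since $\kappa>2$ and $|x_i|<1$, the function $z$ does not increase when $(a',t',v)$ is scaled down to $0$ inside $Z$ near $w$. This scaling retracts the pair $(Z,Z\cap\{z<c_i\})$ near $w$ onto the corresponding pair for the function $g(x)-|y|^2$ on $\R^n$. That function has a non-degenerate critical point at $(x_i,0)$. The stalk is therefore a shift of $L$, and in particular non-zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use the contact form of the flat metric on $T^{n+1}=\R^{n+1}/\Z^{n+1}$, and write $\varpi$ for the covering map and for its lift to the cosphere bundles. Choose orthonormal linear coordinates $(x,y,z)$ such that $\{x=0\}$ meets $\Z^{n+1}$ only in $0$. Diffeomorphisms act on Legendrians through their cotangent lifts.

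Every isotopy of one component of $\Lambda_0$ extends to an ambient contact isotopy, so it suffices to treat connected $\Lambda_0$. We may shrink $\Lambda_0$ inside its Darboux ball and then move it close to any given point. So we may assume that $\Lambda_0=\varpi(\Lambda')$, where $\Lambda'\subseteq J^1\R^n$ has its front in a small ball around the origin. Let $D$ be the diameter of this front. By Lemma \ref{lem:cap}, $\Lambda'$ is isotopic in $J^1\R^n$ to a Legendrian $\Lambda$ with a cap. Let $\kappa,h,s_0,\nu,J_1,J_2,\cG,\cN$ be as in Proposition \ref{prop:sheaf}. All of these are now fixed.

\medskip
\emph{Step 1. The stretched Legendrians.}
Let $Q$ be a cube in the coordinates $(x,y,z)$, centred at $0$, whose interior contains the fronts of an isotopy from $\Lambda'$ to $\Lambda^h$. Choose $\mu\in(0,1)$ such that $\varpi$ is injective on $\mu Q$. Then $\varpi(\mu\Lambda^h)$ is isotopic to $\Lambda_0$.

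Let $K\geq1$. A bounded set contains only finitely many non-zero lattice vectors, and all of them have $x\neq0$. Hence there is $\lambda\in(0,\mu]$ such that $\varpi$ is injective on $\Theta_K(Q)$, where
\[
\Theta_K(x,y,z)=(\lambda x,Ky,Kz).
\]
Put $\Lambda_K=\varpi(\Theta_K\Lambda^h)$. Starting from multiplication by $\mu$, first decrease the factor in $x$ to $\lambda$, and then increase the factor in $(y,z)$ to $K$. Throughout, the image of $Q$ lies in $\mu Q$ or in $\Theta_K(Q)$, so it embeds in the torus. Therefore $\Lambda_K$ is Legendrian isotopic to $\Lambda_0$. We will prove that
\begin{equation}\label{eq:bound}
d(\Lambda_K,\Lambda_0)\geq cK\quad\text{for all }K>D/\nu,\qquad\text{where }c=\min\Big(\frac{s_0}{2(1+\kappa)},\frac{\nu}{3}\Big).
\end{equation}

\emph{Step 2. Lifting an isotopy.}
Suppose that $K>D/\nu$, and that a contact isotopy of energy less than $E=cK$ takes $\Lambda_K$ to $\Lambda_0$. Lift it to $S^*\R^{n+1}$ and conjugate it by $\Theta_K$. Then multiply its Hamiltonian by a compactly supported function $\R^{n+1}\to[0,1]$ which equals $1$ near the trace of the front of $\Lambda^h$.

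We obtain a contact isotopy $\psi_r$ whose Hamiltonian vanishes outside a compact set $C\subseteq\R^{n+1}$. Its energy is less than $E$ for the metric $\lambda^2dx^2+K^2(dy^2+dz^2)$, whose dual norm is given by
\[
|\xi|_K^2=\frac{\xi_x^2}{\lambda^2}+\frac{|\xi_y|^2+\zeta^2}{K^2}.
\]
The Legendrian $\Theta_K\psi_1(\Lambda^h)$ is a lattice translate of $\Lambda'$. So the values of $z$ on $\psi_1(\Lambda^h)$ lie in an interval of length at most $D/K<\nu$. By Proposition \ref{prop:sheaf}(iii), there is $i\in\{1,2\}$ such that
\begin{equation}\label{eq:miss}
z(\psi_1(\Lambda^h))\cap J_i=\emptyset.
\end{equation}

\emph{Step 3. Deforming the sheaf.}
Choose $\ell$ so large that Proposition \ref{prop:sheaf}(iv) holds, and that $C$ and the front of $\Lambda^h$ lie in $\{|x|<\ell\}$. The sheaf $\cG\otimes\kk_{\{|x|\leq\ell\}}$ has support proper over $(-s_0,s_0)$. Its non-zero microsupport lies in $(\Lambda^h\times\{\sigma=0\})\cup\cN'$. Here $\cN'$ consists of $\cN$, together with the non-zero covectors over $\{|x|=\ell\}$ which are obtained by adding a multiple of $dx$ to $0$ or to an element of $\cN$. These additional covectors lie over the complement of $C$ and have $\xi\neq0$. On $\cN$ we have $\xi_x=0$, and so
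\[
|\xi|_K\leq\frac{(1+\kappa)\zeta}{K}=\frac{|\sigma|}{b},\qquad b=\frac{K}{1+\kappa}.
\]
Note that the compression factor $\lambda$ does not appear in this estimate.

Since $2E\leq bs_0$, Proposition \ref{prop:freeze} gives an $E$-deformation $G^\bullet$ with
\[
G^0=\cG|_{s=0}\otimes\kk_{\{|x|\leq\ell\}},\qquad\dMS(G^1)\subseteq\psi_1(\Lambda^h)\cup\cN'_0.
\]
By \eqref{eq:miss} and Proposition \ref{prop:sheaf}(iii), the covector $dz$ does not lie in $\MS(G^1)$ at any point with $z\in J_i$. Thus $z_*G^1$ has no critical value in $J_i$.

On the other hand, $z_*G^0$ jumps at $c_i$ and has no other critical value in $J_i$. We have $|dz|_K=1/K$ and $3E/K\leq\nu$. Lemma \ref{lem:interleave}(ii) therefore gives a critical value of $z_*G^1$ in $J_i$. This contradiction proves \eqref{eq:bound}, and with it the theorem. \qed

\section{Proofs of the Corollaries and of Theorem \ref{thm:general}}

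\begin{proof}[Proof of Corollary \ref{cor:size}]
If every Legendrian in the class had a loose chart of size at most $S$, then the diameter of the class would be at most $S$ by Theorem \ref{thm:nak}. This contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loops}]
We only have to find a contractible positive loop. Take a closed curve $\gamma$ in a Darboux ball which is positively transverse to the contact structure. Evaluation at $\gamma(0)$ is a fibration from the identity component of the contactomorphism group to $S^*T^{n+1}$. Lifting a contraction of $\gamma$ gives a smooth contractible loop $g_t$ of contactomorphisms with $g_t(\gamma(0))=\gamma(t)$. We have $\alpha(\partial_tg_t)>0$ at $\gamma(0)$, and hence on a neighbourhood $U$ of this point, for all $t$. The Legendrian $\Lambda_0$ is isotopic to some $\Lambda_1\subseteq U$, and $g_t(\Lambda_1)$ is the required loop.
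\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:cap} and Theorem \ref{thm:gks}, we may assume that $\Lambda$ has a cap and that $\dMS(F)=\Lambda$ for a compactly supported sheaf $F$. Put $V(c)=\Gamma(\{z\leq c\};F)$. Since $-dz$ is nowhere in $\MS(F)$, the microlocal Morse lemma gives $\Gamma(\R^{n+1};F)=0$. The only critical value of $z_*F$ in $(-1,\infty)$ is $0$. It is a jump, by the computation at the end of Section \ref{sec:corrugate} with the Morse function $f$. Hence $V(-\frac14)\to V(-\frac34)$ is a non-zero isomorphism.

Let $Q$ be a cube which contains the support of $F$ in its interior, and put $Q_-=Q\cap\{z\leq-\frac34\}$ and $Q_+=Q\cap\{z\geq-\frac14\}$. Let $\iota:Q\to N$ be the restriction of the chart. Fix a metric on $N$, and let $X$ be the universal cover. Let $D$ be the diameter of a lift of $\iota(Q)$ to $X$.

Every element of $\pi_1(N)$ is represented by a loop in $N\setminus\iota(Q_-)$. We can drag $\iota(Q_+)$ along such a loop by a diffeotopy which fixes $\iota(Q_-)$. As $\pi_1(N)$ is infinite, we obtain for every $K$ an embedding $\iota_K$ isotopic to $\iota$ whose lift $\tilde\iota_K:Q\to X$ sends $Q_-$ and $Q_+$ to sets at distance more than $K+2$. Choose a smooth function $u$ on $X$ with $|du|\leq1$ such that $u\leq0$ on $\tilde\iota_K(Q_-)$ and $u>K$ on $\tilde\iota_K(Q_+)$. Put $G^0=(\tilde\iota_K)_*F$. The map $V(-\frac14)\to V(-\frac34)$ factors through
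\[
\Gamma(\{u\leq K\};G^0)\to\Gamma(\{u\leq0\};G^0),
\]
so this restriction is non-zero.

Suppose that an isotopy of energy less than $E$ takes $\iota_K(\Lambda)$ to $\iota(\Lambda)$. Lifting it to $S^*X$ gives an $E$-deformation $G^\bullet$ of $G^0$. By Lemma \ref{lem:interleave}(i),
\[
\Gamma(\{u\leq c\};G^1)\neq0\quad\text{for all }c\in[E,K-E],
\]
and, taking $c$ large, $\Gamma(X;G^1)=0$. The sheaf $G^1$ has compact support, and it is locally constant outside a single lift $B$ of $\iota(Q)$. The complement of $B$ is connected and not relatively compact, so $G^1$ is supported in $B$. Therefore $\Gamma(\{u\leq c\};G^1)=0$ unless $c\in u(B)$, and $u(B)$ is an interval of length at most $D$. We conclude that $K-2E\leq D$. Hence $d(\iota_K(\Lambda),\iota(\Lambda))\geq(K-D)/2$ for every $K$.
\end{proof}

\end{document}
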